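# A Square-Root Law Couples Locally-Preferred Domains to the Dynamics of a Liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** In simulations of Cu₆₄Zr₃₆, the dynamical crossovers of the liquid coincide with stages in the growth of domains of connected icosahedra. We go from such coincidences to proven inequalities. They hold under Newtonian dynamics, for any locally-preferred structure and at any temperature, and they assume no decay of correlations. Up to logarithms, the mean heat that a domain exchanges in a time $t$ is at most the square root of the volume within a distance $t$ of it. Domains of $s$ icosahedra whose formation energy grows faster than $\sqrt s$ are therefore slow, and their static statistics bound a relaxation time of the liquid from below. At percolation we obtain a dichotomy. Either the heat capacity or a relaxation time diverges as a power of the system size, or the size-independent fluctuations of the domains become uncorrelated with every bulk observable, including atomic mobility.

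## I. Introduction

A liquid slows by many orders of magnitude as it is supercooled, while its pair structure barely changes. One explanation assigns the slowdown to frustration-limited domains of a locally-preferred structure (LPS) [1].

Soklaski, Tran, Nussinov, Kelton and Yang [2] followed such domains through the whole liquid range of Cu₆₄Zr₃₆. Connected icosahedra overtake isolated ones at the Arrhenius crossover, $T_A\approx1550$ K. Below $T_D\approx1050$ K, where the Cu and Zr diffusivities decouple, one domain holds a macroscopic share of the icosahedra. Near 925 K the relative fluctuations of the mean domain size reach 70% and appear independent of system size. The authors linked this cascade to glassy dynamics and raised the possibility of a liquid-liquid transition.

Numerous other studies bear on this picture. Icosahedral domains obey percolation scaling [3,4], and icosahedra in larger domains live longer [5,6]. Percolation does not arrest the liquid [5,6], however, and the correlation between an LPS and mobility depends on the system [7]. Recent work ties medium-range order to dynamical crossovers [8], while a recent review argues that local barriers control the slowdown [9]. This evidence is numerical or phenomenological. The closest rigorous result, by Montanari and Semerjian [10], bounds a relaxation time by the point-to-set length for spins with Markov dynamics. It does not address connectivity. To our knowledge, no theorem has said when growing LPS domains must affect the dynamics of a liquid, or when they cannot.

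In this work we prove results of both kinds. We adapt the cluster-exploration martingale of Aizenman, Kesten and Newman [11] and its later relatives [12]. Those arguments rest on independent or conditionally independent variables, which a dense liquid does not supply. The new step is to build the martingale out of the dynamics. We move the atoms in one region with a flow that preserves the Gibbs measure. The resulting changes are exact martingale increments, however strongly the liquid is correlated.

Section II specifies the model, and Section III defines the domains and observables. Section IV shows that the dynamics is local. Section V proves the square-root law. Section VI derives lower bounds on relaxation times, and Section VII treats percolation. Section VIII summarizes the results and their limits.

## II. Methods

We consider $N$ atoms of finitely many species in a periodic cube of side $L$, at fixed density and composition, with $k_B=1$. The potential energy is

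$$U=\sum_{i<j}V_{ij}(r_{ij})+\sum_i u_i. \tag{1}$$

The unit of length is chosen so that both terms have range at most $1/2$. The force $F_i$ then depends only on atoms within unit distance of atom $i$. We make two assumptions.

- Each $V_{ij}$ is $C^2$ for $r>0$ and satisfies $V_{ij}\ge C^{-1}r^{-\alpha}-C$ with $\alpha>3$. It and its first two derivatives grow at most as a power of $1/r$.
- Each $u_i$ is a translation-invariant $C^2$ function of the atoms near $i$. It changes by at most $C$ when one of them is removed. Its first two derivatives are bounded by a power of their number.

This covers smoothly truncated Lennard-Jones mixtures, and embedded-atom potentials with a repulsive core and an embedding function regularized at extreme densities. It also allows a local bias against crystalline order, which is one way to treat a supercooled liquid as an equilibrium state.

Initial conditions are drawn from the canonical ensemble and evolve by Newton's equations. We write $K$ for the kinetic energy, $H=K+U$, and $\mathbf P$ for the total momentum. The heat capacity per atom is $c=\mathrm{Var}(H)/NT^2\ge3/2$. The standard deviation of a quantity $Y$ is $\sigma_Y$.

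Our estimates involve a large parameter $\mathcal N$, which will be the largest domain size considered. It may equal $N$, or it may stay fixed as $N\to\infty$. A quantity is *negligible*, written $O(\mathcal N^{-\infty})$, if it is $O(\mathcal N^{-p})$ for every $p$. We write $a\lesssim b$ if $a/b$ is at most a constant times a power of $\ln\mathcal N$. All constants are uniform in $N$, and in $T$ on any compact interval of positive temperatures.

## III. Icosahedral Domains and Bulk Observables

We allow any rule that designates atoms as centers of an LPS and declares pairs of centers connected. We require only that connected centers lie within unit distance, and that each decision use only the positions and species of atoms within unit distance of the centers concerned. The Voronoi rule of Ref. [2] qualifies once the diameter of an icosahedral cell is bounded. We call the structures icosahedra throughout.

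A *domain* $D$ is a connected component of centers, and $s(D)$ is its size. A *domain observable* is a sum

$$X=\sum_D\varphi(D).$$

The weight $\varphi$ may depend on the size, shape or composition of $D$, through the atoms within unit distance of its centers. It vanishes for $s>\mathcal N$ and is bounded by a fixed power of $\mathcal N$. It need not be continuous. One example is the number of domains in a range of sizes. Another, with $\mathcal N=N$, is

$$S=\sum_D s(D)^2,$$

which is the weighted mean domain size multiplied by the number of icosahedra.

A *bulk observable* is a sum $A=\sum_i a_i$. Here $a_i$ is a translation-invariant function of the trajectories, over one unit of time, of atom $i$ and the atoms within unit distance of it. We require:

1. The sum of $|a_i|$ over the atoms starting in a unit cube has all moments bounded uniformly in $N$.
2. If these atoms keep speeds below $h$ and separations above $1/h$, then $|a_i|$ is bounded by a power of $h$. So is its Lipschitz constant with respect to their positions and velocities.

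The unit of time may be any lag independent of $N$, such as the structural relaxation time. Examples are the energies, the stress, smooth bond-orientational order parameters, and the summed squared displacements of Cu or of Zr atoms. For these, Lemma 1 below and stationarity give condition 1. We write $A(t)$ for $A$ evaluated from time $t$ onward.

Divide the box into cubes of side $R$, with $L/5R$ an integer. Any length below $L/5$ can be rounded up to such an $R$ by at most a factor of 2. Let $M_R(D)$ count the cubes containing a center of $D$. A spanning tree of $D$ can be toured by a path of length at most $2s$, and each stretch of length $R$ meets at most 8 cubes. Hence

$$M_R(D)\le\min\{s,\;8(1+2s/R)\}. \tag{2}$$

For a cube $B$, let $A_B$ be the sum of $a_i$ over the atoms starting in $B$. The *block amplitude* is a number $b\ge1$ such that $|A_B-\langle A_B\rangle|\le b$ outside an event of negligible probability. For $R\le\mathcal N$, Lemma 1 and conditions 1 and 2 always allow $b\lesssim R^3$, and we assume this choice or a better one.

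For the kinetic energy take $a_i=\frac12m_iv_i^2-\frac32T$. Given the positions, these are independent centered variables with exponential tails. Bernstein's inequality then gives

$$b\lesssim R^{3/2}\qquad\text{for }A=K. \tag{3}$$

## IV. Dynamical Features of the Liquid: Local Flows and a Light Cone

We first need a way to move the atoms of one region while freezing all others. For a smooth function $0\le\zeta\le1$ with bounded gradient, define the *local flow* $\Psi_t$ by

$$\dot x_i=\zeta(x_i)v_i,\qquad m_i\dot v_i=\zeta(x_i)F_i+T\nabla\zeta(x_i). \tag{4}$$

Correction terms like the last one are familiar in sampling theory [13]. The phase-space divergence of this flow is $\sum_iv_i\cdot\nabla\zeta(x_i)$, and $\dot H$ equals $T$ times the same sum. The flow therefore preserves the measure $e^{-H/T}$.

At fixed $N$ the potential is bounded below and $|\dot H|\le C\sqrt{NK}$. The energy thus stays finite, and the flow exists for all times. Atoms where $\zeta=0$ are frozen, and the others never reach that set. The choice $\zeta\equiv1$ gives Newton's equations.

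The next two proofs use standard methods for infinite-particle dynamics [14].

**Lemma 1.** *Fix a unit ball and one of the flows (4). The probability that, at some time in $[0,t]$, an atom in the ball has speed above $h$ or a neighbor closer than $1/h$ is at most $C(1+t)e^{-h}$.*

*Proof.* Let $\Delta_i$ be the energy needed to insert atom $i$ among the others. Whatever their positions, at least half of the box lies a fixed distance from all of them and has a bounded number of them within unit distance. There $\Delta_i\le C$. Conditioning on the other atoms shows that the mean number of atoms in a region $\Omega$ with $\Delta_i>E$ is at most $C|\Omega|e^{-E/T}$.

Let $d_i$ be the distance from atom $i$ to its nearest neighbor. Suppose an atom in the ball has $d_i<1/w$, with $w$ large. If an atom $j$ within unit distance has $d_j<d_i/2$, move to it and repeat. After some number $k\ge0$ of moves we stop at an atom $i$ within distance $k$ of the ball, with $d_i<2^{-k}/w$. It has at most $Cd_i^{-3}$ atoms within unit distance. Since $\alpha>3$,

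$$\Delta_i\ge C^{-1}d_i^{-\alpha}-Cd_i^{-3}\ge(2C)^{-1}(2^kw)^\alpha .$$

Sum the previous bound over $k$ and use the Maxwell distribution of speeds. It follows that the maximum $W$ of $1$, $|v_i|$ and $1/d_i$ over a ball of fixed radius satisfies $\Pr(W>w)\le Ce^{-w^2/C}$.

To cover a time interval, set

$$Z=\sum_i\theta(x_i)\Big[e^{|v_i|}+\sum_{j\ne i}\theta_0(r_{ij})e^{1/r_{ij}}\Big].$$

Here $\theta$ and $\theta_0$ are smooth nonnegative cutoffs of bounded range, equal to 1 on the unit ball and on $[0,1/2]$ respectively. Both $Z$ and $|\dot Z|$ are at most $Ce^W$ times a power of $W$, taken over a larger ball. They therefore have bounded means. By stationarity,

$$\Big\langle\sup_{[0,t]}Z\Big\rangle\le\langle Z\rangle+t\langle|\dot Z|\rangle\le C(1+t).$$

For $h\ge2$ the event in question forces $\sup Z\ge e^h$, and Markov's inequality completes the proof. ∎

**Lemma 2.** *For each bulk observable $A$ there is a $\kappa$ with the following property. Let $B$ be a cube of side $R\le\ell$, where $(1+t)(\ln\mathcal N)^\kappa\le\ell\le\mathcal N$. Then there is a function $G_B$ of the initial state such that:*

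*(a) $|G_B|\le2b$;*

*(b) $G_B$ depends only on the atoms within distance $2\ell$ of $B$, and has zero mean conditional on the labels, positions and velocities of all other atoms;*

*(c) $A_B(t)-A_B(0)-G_B$ has negligible root-mean-square value.*

*Proof.* Take $\zeta=1$ within distance $\ell$ of $B$ and $\zeta=0$ beyond $3\ell/2$. Compute $A_B$ along the local flow, subtract $\langle A_B\rangle$, and clip the result to $[-b,b]$. Call this $Y$, and put

$$G_B=Y\circ\Psi_t-Y.$$

Property (a) and the stated dependence are immediate. Any bounded function $g$ of the outside atoms is invariant under $\Psi_t$. Since $\Psi_t$ preserves the measure, $\langle g\,(Y\circ\Psi_t)\rangle=\langle gY\rangle$. This proves (b).

For (c), put $h=(\ln\mathcal N)^2$ and $t'=t+1$. Run the Newtonian and local flows from the same initial state. By Lemma 1 we may discard an event of negligible probability and assume that, in both flows, speeds stay below $h$ and separations above $1/h$ within $3\ell$ of $B$ up to time $t'$.

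For $r\le\ell-2ht'$, let $J_r(u)$ be the set of atoms that lie within $r+h(t'-u)$ of $B$ at time $u$ in at least one flow. Such an atom also belongs to $J_r(u')$ for $u'<u$. In both flows it stays where $\zeta=1$, so it obeys Newton's equations. Let $e_r(u)$ be the largest value of $|x_i-x_i'|+|v_i-v_i'|$ on $J_r(u)$, with primes on $x_i$, $v_i$ and $F_i$ denoting the local flow. Then $e_r\le4ht'$.

For some exponent $\gamma$,

$$|F_i-F_i'|\le h^\gamma\max_j|x_j-x_j'|,$$

where $j$ runs over the atoms within distance 2 of the point $x_i$ in either flow. If this maximum exceeds $1/2$, the inequality holds because the forces are bounded by a power of $h$. Otherwise the $O(h^3)$ atoms $j$ include all those acting on $i$ in either flow, and the derivative bounds of Section II apply. The same holds with $x_i'$ in place of $x_i$. After increasing $\gamma$, we obtain

$$e_r(u)\le h^\gamma\int_0^ue_{r+2}(u')\,du'.$$

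Iterate $q=\lfloor\ell/4\rfloor$ times, starting from $r=2h$. For $\kappa$ large enough this is allowed, and it gives

$$e_{2h}\le4ht'\,\frac{(h^\gamma t')^q}{q!}\le e^{-h}.$$

This estimate covers every atom that enters $A_B(0)$ or $A_B(t)$.

We discard two more events of negligible probability. The first is that some atom lies within $e^{-h}$ of a face of $B$ at time $t$. The second is that $|A_B-\langle A_B\rangle|>b$ at time $0$ or $t$. On what remains, both flows place the same atoms in $B$, and condition 2 makes the difference in (c) negligible. On the discarded events, use condition 1, property (a) and Hölder's inequality. ∎

## V. Cooperative Relaxation and the Square-Root Law

A domain of $s$ icosahedra might be expected to release an energy proportional to $s$ as it relaxes. Our central result is that, within a fixed time, it cannot.

**Theorem 1.** *Let $X$ be a domain observable and $A$ a bulk observable. If $(1+t)(\ln\mathcal N)^\kappa\le R\le\mathcal N$, then*

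$$\big|\mathrm{Cov}\big(X,A(t)-A(0)\big)\big|\le1300\,b\ln\mathcal N\,\Big\langle\sum_D|\varphi(D)|\sqrt{M_R(D)}\Big\rangle+N\,O(\mathcal N^{-\infty}). \tag{5}$$

For $A=K$, Eq. (3) gives $b\sqrt{M_R}\lesssim\sqrt{R^3M_R}$. This is the square root of the volume occupied by the domain at resolution $R$.

The proof uses *explorations*. An exploration reads the labels, positions and velocities of the atoms in one cube at a time. Each choice of cube, the decision to stop, and the output depend only on what has been read.

**Lemma 3.** *Let $t$ and $R$ be as in Theorem 1. Suppose an exploration stays within distance $\mathcal N^2$ of its first cube, reads $M$ cubes, and outputs $f$, with $\langle f^2\rangle$ bounded by a power of $\mathcal N$. Then*

$$\big|\langle f\,[A(t)-A(0)]\rangle\big|\le250\,b\ln\mathcal N\,\langle|f|\sqrt M\rangle+O(\mathcal N^{-\infty}). \tag{6}$$

*Proof.* Write $A(t)-A(0)=\sum_B[A_B(t)-A_B(0)]$.

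Consider first a cube at distance $z\ge4\mathcal N^2$ from the first cube. Apply Lemma 2 with $z$ in place of $\mathcal N$, with $\ell=z/4$, and with the general block amplitude of Section III. The exploration never comes within $2\ell$ of $B$, so $\langle fG_B\rangle=0$. This cube thus contributes $\langle f^2\rangle^{1/2}O(z^{-\infty})$. The sum over all such cubes is negligible, uniformly in $N$.

For the remaining $O(\mathcal N^6)$ cubes, apply Lemma 2 with $\ell=R$. Replacing each difference by $G_B$ costs a negligible error. Set $G_B=0$ for the distant cubes.

Sort the cubes into 125 classes by their coordinates modulo 5, and fix one class. The $5\times5\times5$ blocks centered on its cubes tile the box. Modify the exploration so that it reads a whole tile whenever it first enters that tile. It then reads at most $M$ tiles, centered on cubes $B_1,B_2,\dots$

Let $\mathcal E$ be any event determined by the first $j-1$ tiles. The event that $\mathcal E$ occurs and $B_j=B$ is determined by the atoms outside the tile of $B$. By Lemma 2(b), $G_B$ integrates to zero over it. Moreover, $G_{B_j}$ is known once the $j$th tile has been read. Therefore

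$$Y_j=G_{B_1}+\dots+G_{B_j},$$

held constant after the exploration stops, is a martingale with increments bounded by $2b$. Azuma's inequality [15] gives

$$\Pr\big(|Y_j|>2b\sqrt j\,\ln\mathcal N\big)\le2e^{-(\ln\mathcal N)^2/2}.$$

Take a union bound over the $O(\mathcal N^6)$ possible values of $j$. The final value then satisfies $|Y|\le2b\sqrt M\ln\mathcal N$ outside an event of negligible probability. On that event $|Y|$ is at most a power of $\mathcal N$.

Finally, $f$ times the indicator that the tile of $B$ is never read is a function of the atoms outside that tile. Unread tiles thus contribute exactly zero, and the class contributes $\langle fY\rangle$. Summing over the 125 classes gives Eq. (6). ∎

*Proof of Theorem 1.* Fix a cube $Q$ and read the 27 cubes around it. This reveals its $n_Q$ centers. If there are none, output 0. Otherwise choose one uniformly, using an independent random number.

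Follow its domain $D$ one center at a time, reading the 27 cubes around each. If more than $\mathcal N$ centers are found, stop and output 0. Otherwise output $f_Q=n_Q\varphi(D)/s(D)$. When $f_Q\neq0$, at most $27M_R(D)$ cubes have been read. Lemma 1 bounds $\langle n_Q^2\rangle$ by $CR^6$.

Averaging over the random numbers turns $\sum_Qf_Q$ into $X$. It turns $\sum_Q|f_Q|\sqrt M$ into at most $\sqrt{27}\sum_D|\varphi|\sqrt{M_R}$. Apply Lemma 3 for each value of the random numbers, average, and sum over the $O(N)$ cubes. Since $\langle A(t)-A(0)\rangle=0$ and $250\sqrt{27}<1300$, Eq. (5) follows. ∎

## VI. $T_A$, $T_D$ and the Onset of Slow Domains

We now turn Theorem 1 into lower bounds on relaxation times. Let $A_\perp$ be $A-\langle A\rangle$ with its linear regression on the conserved quantities $H$ and $\mathbf P$ removed [16]. Define

$$\tau_A=\sup_{0<t\le L}\int_0^t\Big(1-\frac ut\Big)\frac{\langle A_\perp(0)A_\perp(u)\rangle}{\langle A_\perp^2\rangle}\,du .$$

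For the shear stress this is the Maxwell time, with a cutoff on the integral. For $K$ it is a thermal relaxation time, built from the correlation function used to follow structural relaxation in Ref. [17]. By definition, for $t\le L$,

$$\Big\langle\Big(\frac1t\int_0^tA_\perp(u)\,du\Big)^2\Big\rangle\le\frac{2\tau_A}{t}\langle A_\perp^2\rangle. \tag{7}$$

Put $g(t)=\mathrm{Cov}(X,A_\perp(t))$. The *memory time* $t_A$ is the first time at which $g$ has changed by half of $|g(0)|$, and is infinite if that never happens. We also define

$$\bar X=\Big\langle\sum_D|\varphi|\Big\rangle,\qquad s_X=\frac{\langle\sum_D|\varphi|\,s\rangle}{\bar X},\qquad E_A=\frac{|g(0)|}{\bar X}.$$

Thus $s_X$ is the mean size of the domains counted, and $E_A$ is the excess of $A_\perp$ per domain. When $A$ is an instantaneous quantity, all three are static averages.

**Theorem 2.** *Suppose that $\bar X/N$ is at least a fixed negative power of $\mathcal N$, and that $b\lesssim R^{3/2}$ for $R\le\mathcal N$. Then*

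$$1+t_A\gtrsim\min\Big\{E_A^{2/3},\frac{E_A}{\sqrt{s_X}},\mathcal N,L\Big\},\qquad\tau_A\ge\frac{\mathrm{corr}(X,A_\perp)^2}{8}\min\{t_A,L\}. \tag{8}$$

*Without the assumption on $b$, the same holds with $E_A^{1/3}$ and $(E_A^2/s_X)^{1/5}$ as the first two entries of the first minimum.*

*Proof.* If $(1+t_A)(\ln\mathcal N)^\kappa>\min\{\mathcal N/2,L/5\}$, the first bound holds already. Otherwise round this length up to an allowed $R$.

Conserved quantities cancel in $g(t)-g(0)$, so Theorem 1 bounds this difference. Evaluate it at $t=t_A$ and divide by $\bar X$. Equation (2) and Jensen's inequality give

$$E_A\lesssim b\,(1+s_X/R)^{1/2}.$$

Inserting $b\lesssim R^{3/2}$ or $b\lesssim R^3$, with $R\lesssim1+t_A$, gives the two versions of the first bound.

For $t\le\min\{t_A,L\}$, the average of $g$ over $[0,t]$ has modulus at least $|g(0)|/2$. By Eq. (7) and the Cauchy-Schwarz inequality, it is at most $\sigma_X\sigma_{A_\perp}\sqrt{2\tau_A/t}$. This is the second bound. ∎

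The last step is a finite-time form of Mazur's argument [18].

The kinetic energy is the most useful case, because Eq. (3) holds unconditionally and $E_K$ can be read from domain populations. Let $\varphi\ge0$ be independent of $T$, and define the van 't Hoff formation energy

$$E=\left|\frac{d\ln\langle X\rangle}{d(1/T)}\right|=\frac{|\mathrm{Cov}(X,H)|}{\langle X\rangle}.$$

Velocities are independent of positions, so $\mathrm{Cov}(X,K)=0$ and $\mathrm{Cov}(K,H)=\frac32NT^2$. Up to a constant, then,

$$K_\perp=K-\frac{3}{2c}H .$$

It follows that $E_K=3E/2c$ and $\langle K_\perp^2\rangle\le\frac32NT^2$. With $\epsilon_X=\sigma_X/\langle X\rangle$, Theorem 2 becomes

$$1+t_K\gtrsim\min\Big\{\Big(\frac Ec\Big)^{2/3},\frac{E}{c\sqrt{s_X}},\mathcal N,L\Big\},\qquad\tau_K\ge\frac{3}{16}\Big(\frac{E}{cT}\Big)^2\frac{\min\{t_K,L\}}{N\epsilon_X^2}. \tag{9}$$

For $X=S$, the inputs are the heat capacity, a mean domain size, the rate at which the domains grow on cooling, and their scaled fluctuation $\sqrt N\epsilon_S$. Domain statistics of this kind were measured in Ref. [2]. Equation (9) converts them into a bound on the dynamics.

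In the thermodynamic limit, let $X$ count domains with sizes between $s$ and $\mathcal N=2s$, whose abundance per atom is at least a fixed power of $1/s$. Then

$$E/c\ge s^{1/2+a}\ \text{ with }\ 0<a\le\tfrac12\qquad\Longrightarrow\qquad t_K\gtrsim s^a. \tag{10}$$

In particular, if $c$ stays bounded and each icosahedron adds a fixed amount to $E$, the memory time grows at least as $\sqrt s$, up to logarithms.

This criterion distinguishes the stages of the cascade. Near $T_A$ the domains are small, and Theorem 1 places no real restriction on them. Indeed,

$$|\mathrm{corr}(X,H)|=\frac{E}{T\sqrt{cN}\,\epsilon_X}, \tag{11}$$

which is of order one for any temperature-dependent population with $\epsilon_X\propto N^{-1/2}$ and bounded $c$.

Below $T_D$ the domains are large, and the exponent in $E\propto s^y$ becomes decisive. If $t_K$ and $c$ stay bounded, Eq. (10) forces $y\le1/2$. Under the usual scaling form for cluster numbers, this is Newman's inequality for independent percolation [11], now obtained for an interacting liquid.

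As an illustration that assumes this scaling form, random percolation has $y\approx0.45$, and Wu *et al.* [4] fit $y=0.4$ for icosahedra in Cu₅₀Zr₅₀. Both values lie below the threshold. Droplets at an Ising-like critical point have $y\approx0.64$ and $c\propto s^{0.07}$ [19]. They lie above it and must be slow.

## VII. Domain Fluctuations and Percolation

We turn to the regime in which $\epsilon_S$ no longer decreases with $N$. The largest domain may now be macroscopic. We need only a bound on the second largest.

**Theorem 3.** *Take $\mathcal N=N$, and let $1\le m\le N$. Suppose that $\langle S\rangle\ge1$ and that, outside an event of negligible probability, at most one domain has $m$ or more icosahedra. Then every bulk observable with $\mathrm{Var}(A)\ge N/C$ satisfies*

$$|\mathrm{corr}(S,A)|\lesssim\sqrt c\,\Big(\frac mN\Big)^{1/14}\Big(\frac1{\epsilon_S}+\sqrt{\tau_A}+\sqrt{\tau_K}\Big). \tag{12}$$

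Here $\tau_A=0$ if $A_\perp=0$.

*Proof.* Let $N_m$ be the number of icosahedra in domains of size at least $m$. Outside the exceptional event,

$$S=\sum_{s(D)<m}s(D)^2+N_m^2 .$$

Both sides are at most $N^2$, so that event contributes negligibly. Theorem 1 applies to the first term, with $M_R<m$.

For the second term, take two cubes $Q,Q'$ and choose a center independently in each. Follow each domain until it is exhausted or $m$ centers have been found. Output $n_Qn_{Q'}$ if both reach $m$, and 0 otherwise. This reads at most $54m$ cubes. Averaged over the choices and summed over $Q,Q'$, the outputs give $N_m^2$. Lemma 3 therefore applies, and the two terms together yield

$$|\mathrm{Cov}(S,A(u)-A(0))|\lesssim t^3\sqrt m\,\langle S\rangle,\qquad0\le u\le t,$$

for $1\le t\le N^{1/7}$. We have used $b\lesssim R^3\lesssim t^3$.

Average over $u$ and apply Eq. (7):

$$|\mathrm{Cov}(S,A_\perp)|\lesssim t^3\sqrt m\,\langle S\rangle+\sigma_S\sigma_{A_\perp}\sqrt{\tau_A/t}.$$

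The choice $t=(N/m)^{1/7}$, together with $\sigma_{A_\perp}\le\sigma_A$ and $\sigma_A^2\ge N/C$, gives

$$\frac{|\mathrm{Cov}(S,A_\perp)|}{\sigma_S\sigma_A}\lesssim\Big(\frac mN\Big)^{1/14}\Big(\frac1{\epsilon_S}+\sqrt{\tau_A}\Big). \tag{13}$$

It remains to treat the conserved part of $A$. The momentum is uncorrelated with $S$. For the energy, use $|\mathrm{Cov}(S,H)|=\frac{2c}{3}|\mathrm{Cov}(S,K_\perp)|$ and $\sigma_H=T\sqrt{cN}$. Equation (13) with $A=K$ then gives

$$|\mathrm{corr}(S,H)|\lesssim\sqrt c\,\Big(\frac mN\Big)^{1/14}\Big(\frac1{\epsilon_S}+\sqrt{\tau_K}\Big). \tag{14}$$

The regression of $A$ on $H$ has standard deviation at most $\sigma_A$. Hence $|\mathrm{corr}(S,A)|$ is at most the sum of the left sides of Eqs. (13) and (14). ∎

Suppose that the fluctuations remain size independent, as reported in Ref. [2], and that $m\le N^{1-a}$ for some $a>0$. The second condition is expected both for ordinary percolation and at a first-order transition. The temperature may be tuned with $N$ to follow the peak. Theorem 3 then gives

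$$c\,(1+\tau_A+\tau_K)\gtrsim\mathrm{corr}(S,A)^2\,N^{a/7}. \tag{15}$$

If the heat capacity and these relaxation times stay bounded, however large they are, the correlation vanishes as a power of $N$. The giant fluctuations of the domains then explain a vanishing fraction of the variance of the energy, the stress, or the mobility of either species. Individual icosahedra may still be slow, as observed [4–6].

If the correlation stays finite, the heat capacity or a relaxation time must diverge as a power of $N$. The link proposed in Ref. [2] between these fluctuations and glassy dynamics can therefore survive as a finite correlation in large systems only at a true thermodynamic or dynamical singularity.

The result also gives a static test of the conjectured liquid-liquid transition. By Eqs. (11) and (14), if $|d\ln\langle S\rangle/dT|/\epsilon_S$ grows as fast as $\sqrt N$ at the peak, then $c$ or $\tau_K$ diverges as a power of $N$. This parallels the finite-size bound of Chayes *et al.* [20], with finite relaxation times taking the place of independent disorder.

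## VIII. Summary

We have proved a square-root law for the coupling between LPS domains and the Newtonian dynamics of a liquid. It applies to any finite-range definition of the LPS and to all potentials of the form (1), at every temperature. It yields a criterion for when domain growth forces slow dynamics, with lower bounds expressed in static domain statistics. It also shows that size-independent fluctuations at percolation decouple from all bulk observables unless the heat capacity or a relaxation time diverges.

The results have clear limits. They hold in equilibrium at fixed volume, whereas Ref. [2] worked at fixed pressure. Their constants and logarithms are not optimized, so they constrain scaling with domain size and system size and give no numerical bound at $N=3\times10^4$. They do not derive super-Arrhenius growth or the relation $T_A\approx2T_g$. Whether Cu₆₄Zr₃₆ has a liquid-liquid transition remains a question for measurement, which Eqs. (10) and (15) make precise.
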